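\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{claim}{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\LI}{\mathbb{L}_{\mathcal{I}}}
\newcommand{\Cantor}{2^{\omega}}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\stem}{\mathrm{stem}}
\newcommand{\spl}{\mathrm{split}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\cof}{\mathrm{cof}}

\title[The constant or 1-1 property for $\I$-Laver trees]{A short proof of the constant or 1-1 property for $\I$-Laver trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cie\'slak and Mart\'inez-Celis that the $\I$-Laver trees have the constant or 1-1 property when $\I$ is a $P^+$-ideal with no near maximal restriction. The proof needs no forcing, pure decision, fusion sequences or fronts. We also show that the hypothesis on restrictions is necessary, and that the proof extends to analytic $P$-ideals.
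\end{abstract}

\maketitle

\section{Introduction}

Every type of trees gives rise to an ideal, which consists of the sets that can be avoided by shrinking any given tree. For perfect trees this is the Marczewski ideal, whose cofinality exceeds $\continuum$ by a theorem of Fremlin (see \cite{JMS}). Brendle, Khomskii and Wohofsky \cite{BKW} obtained the same inequality for Laver and Miller trees from a property of continuous functions. We are interested in this property for the following variant of Laver trees, where $\I$ is an ideal on $\omega$.

\begin{definition}
A tree $T\subseteq\omega^{<\omega}$ with a stem is an \emph{$\I$-Laver tree} if $\suc_T(\sigma)\notin\I$ whenever $\stem(T)\subseteq\sigma\in T$. These trees, ordered by inclusion, form $\LI$.
\begin{itemize}
\item The ideal $\ell^0(\I)$ consists of those $X\subseteq\omega^\omega$ for which every $T\in\LI$ has some $S\leq T$ with $[S]\cap X=\emptyset$.
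\item $\LI$ has the \emph{constant or 1-1 property} if, whenever $T\in\LI$ and $f:[T]\to\Cantor$ is continuous, $f$ is constant or 1-1 on $[S]$ for some $S\leq T$.
\end{itemize}
\end{definition}

For the usual Laver trees the property goes back to Gray \cite{Gray}. A proof is given in \cite[Theorem 16]{BKW}, and related arguments are due to Groszek \cite{Gro}. Sabok and Zapletal \cite{SZ} settled the corresponding problem for $\I$-Miller trees. Cie\'slak and Mart\'inez-Celis \cite[Theorem 2.13]{CM} proved that $\LI$ has the property, and hence that $\cof(\ell^0(\I))>\continuum$, under the following two assumptions.

\begin{definition}\label{hyp}
An ideal $\I$ is
\begin{itemize}
\item a \emph{$P^+$-ideal} if every decreasing sequence of sets outside $\I$ has a pseudointersection outside $\I$,
\item \emph{nowhere near maximal} if for every $A\notin\I$ and every finite-to-one $h:A\to\omega$ there is $D\subseteq\omega$ such that $h^{-1}[D]\notin\I$ and $h^{-1}[\omega\setminus D]\notin\I$.
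\end{itemize}
\end{definition}

In \cite{CM} the second assumption is called ``not near maximal''. It is defined there for $A=\omega$ only, but it is applied to arbitrary $A\notin\I$ in \cite[Lemma 2.11]{CM}. This is how it has to be read: with $A=\omega$ alone the theorem fails as soon as there is a $P$-point. No strength is lost, because our statement covers every $P^+$-ideal for which the conclusion is true (Corollary \ref{char}).

The proof in \cite{CM} follows the one in \cite{BKW}. Pure decision and fusion are used to attach a real $z_\sigma$ to each node $\sigma$ of a subtree. A rank then separates the constant case from the 1-1 case. In the latter, the tree is built through a sequence of fronts, with new families of disjoint clopen sets at every stage.

We keep the reals $z_\sigma$ and the rank, and remove both constructions. First, $z_\sigma$ is given by a formula, on the whole tree and for any ideal. The formula is that of the value of a game, and the fact we need about it is an instance of the dynamic programming principle (compare \cite{DS}). Second, we disjointify only once, for all nodes together. Two branches are then told apart by a single binary digit. The idea of making the places of first difference distinct occurs, within one stage of the construction, in \cite{BKW}, and our Lemma \ref{disjoint} is a shorter substitute for \cite[Lemmas 2.10--2.12]{CM}.

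Section 2 contains the whole proof and depends on no earlier result. The other two sections are complements. In Section 3 we show that nowhere near maximality is necessary. In Section 4 we carry the proof over to analytic $P$-ideals, which answers \cite[Question 2.15]{CM} for the density zero ideal. The other half of that question, about $\mathcal{F}in\times\mathcal{F}in$, is treated by Guzm\'an, Nieto-de la Rosa and Ramos-Garc\'ia \cite{GNR}.

All ideals on $\omega$ are proper and contain the finite sets. Sets outside $\I$ are called \emph{positive}. For $T\in\LI$ and $\sigma\in T$, we write $[T]$ for the set of branches, $\suc_T(\sigma)$ for $\{i:\sigma\cat i\in T\}$, $T|_\sigma$ for the tree of nodes comparable with $\sigma$, and $\spl(T)$ for $\{\tau\in T:\stem(T)\subseteq\tau\}$. By $S\leq_0T$ we mean that $S\leq T$ and the stems agree. For $a,b\in\Cantor$ let $\Delta(a,b)$ be the least $d$ with $a(d)\neq b(d)$, where $\Delta(a,a)=\infty$. Finally, for $A\subseteq\omega$, a function $g:A\to\Cantor$ \emph{clusters at} $z$ if $g^{-1}[U]$ is positive for every neighbourhood $U$ of $z$.

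\section{Constant or 1-1 property}

We need two lemmas. The first one labels the nodes, and it holds for every ideal.

\begin{lemma}\label{labels}
Let $T\in\LI$ and let $f:[T]\to\Cantor$ be continuous. There are $z_\sigma\in\Cantor$, for $\sigma\in\spl(T)$, such that
\begin{enumerate}
\item $f(x)=\lim_n z_{x|_n}$ for every $x\in[T]$,
\item for every $\sigma\in\spl(T)$, the function $i\mapsto z_{\sigma\cat i}$ on $\suc_T(\sigma)$ clusters at $z_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\Cantor$ with the middle-third set in $[0,1]$ and put
\[
z_\sigma=\sup_{S\leq_0T|_\sigma}\ \inf_{x\in[S]}f(x).
\]
This point lies in the closure of $f[[T|_\sigma]]$. So $z_\sigma\in\Cantor$, and (1) holds by continuity.

For (2), let $\varepsilon>0$ and take $S\leq_0T|_\sigma$ with $\inf f[[S]]>z_\sigma-\varepsilon$. For each $i\in\suc_S(\sigma)$, the tree $S|_{\sigma\cat i}$ shows that $z_{\sigma\cat i}>z_\sigma-\varepsilon$. On the other hand, the set $E=\{i\in\suc_T(\sigma):z_{\sigma\cat i}>z_\sigma+\varepsilon\}$ is in $\I$. Indeed, for $i\in E$ choose $S_i\leq_0T|_{\sigma\cat i}$ with $f>z_\sigma+\varepsilon$ on $[S_i]$. If $E$ were positive, then $\bigcup_{i\in E}S_i\leq_0T|_\sigma$ would contradict the definition of $z_\sigma$. Hence $|z_{\sigma\cat i}-z_\sigma|\leq\varepsilon$ for all $i$ in the positive set $\suc_S(\sigma)\setminus E$.
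\end{proof}

The second lemma is the only place where the assumptions on $\I$ enter the proof.

\begin{lemma}\label{disjoint}
Let $\I$ be a nowhere near maximal $P^+$-ideal. For $n\in\omega$, let $g_n:A_n\to\Cantor\setminus\{z_n\}$ cluster at $z_n$, and put $h_n(i)=\Delta(z_n,g_n(i))$. Then there are $B_n\subseteq A_n$ such that
\begin{enumerate}
\item $g_n|_{B_n}$ clusters at $z_n$ and has discrete range,
\item the sets $h_n[B_n]$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrink $A_n$ to a positive pseudointersection of the sets $\{i\in A_n:h_n(i)\geq k\}$, $k\in\omega$. Now $h_n$ is finite-to-one. So $g_n$ converges to $z_n$ without taking this value, and (1) holds for every positive $B_n\subseteq A_n$.

Call $D\subseteq\omega$ \emph{$n$-large} if $h_n^{-1}[D]$ is positive. Finite changes of $D$ do not affect this. By nowhere near maximality, every $n$-large set splits into two $n$-large halves. A decreasing sequence of $n$-large sets has an $n$-large pseudointersection: apply $P^+$ to the preimages and take the image under $h_n$.

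Fix $n$ and suppose that $R\subseteq\omega$ is $m$-large for all $m$. We find an $n$-large $D\subseteq R$ such that $R\setminus D$ is still $m$-large for all $m$. Let $C_0=R$. Given $C_m$, split it into two $n$-large halves. Their complements in $R$ cover $R$, so we can let $C_{m+1}$ be a half for which $R\setminus C_{m+1}$ is $m$-large. Any $n$-large pseudointersection $D\subseteq R$ of the sets $C_m$ works.

Starting from $R=\omega$, we can therefore remove disjoint sets $D_0,D_1,\dots$ one after another, with $D_n$ being $n$-large. Put $B_n=h_n^{-1}[D_n]$.
\end{proof}

\begin{theorem}[Cie\'slak and Mart\'inez-Celis]\label{main}
For every nowhere near maximal $P^+$-ideal $\I$, the tree type $\LI$ has the constant or 1-1 property.
\end{theorem}

\begin{proof}
Given $T$ and $f$, take the labels $z_\sigma$ from Lemma \ref{labels}. For $\sigma\in\spl(T)$ let
\[
P_\sigma=\{i\in\suc_T(\sigma):z_{\sigma\cat i}=z_\sigma\}.
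\]
Assign ranks by recursion on the ordinals. If $P_\sigma\in\I$, then $\rank(\sigma)=0$. Otherwise $\rank(\sigma)$ is the least $\alpha$, if there is one, for which $\{i\in P_\sigma:\rank(\sigma\cat i)<\alpha\}$ is positive.

\medskip\noindent
\emph{Case 1: some $\sigma\in\spl(T)$ has no rank.} If $\tau$ has no rank, then $P_\tau$ is positive, while the set of $i\in P_\tau$ for which $\tau\cat i$ has a rank is in $\I$. Starting at $\sigma$ and always keeping the remaining $i\in P_\tau$, we get $S\leq_0T|_\sigma$ with $z_\tau=z_\sigma$ for all $\tau\in\spl(S)$. By Lemma \ref{labels}(1), $f$ is constant on $[S]$.

\medskip\noindent
\emph{Case 2: every $\sigma\in\spl(T)$ has a rank.} If $\rank(\sigma)>0$, let $B_\sigma$ be the positive set $\{i\in P_\sigma:\rank(\sigma\cat i)<\rank(\sigma)\}$. If $\rank(\sigma)=0$, then the function $i\mapsto z_{\sigma\cat i}$ on $\suc_T(\sigma)\setminus P_\sigma$ omits $z_\sigma$ and clusters at $z_\sigma$. Apply Lemma \ref{disjoint} to all these functions together to get $B_\sigma$ for the nodes of rank $0$.

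For every $\sigma$ the set $\{z_{\sigma\cat i}:i\in B_\sigma\}$ is discrete. So for each $i\in B_\sigma$ there is $k(\sigma\cat i)\in\omega$ such that
\begin{equation}\label{isolate}
\Delta(z_{\sigma\cat i},z_{\sigma\cat j})<k(\sigma\cat i)\quad\text{whenever $j\in B_\sigma$ and $z_{\sigma\cat j}\neq z_{\sigma\cat i}$.}\tag{$*$}
\end{equation}
Define $S\leq_0T$ by
\[
\suc_S(\sigma)=\{i\in B_\sigma:\Delta(z_\sigma,z_{\sigma\cat i})\geq k(\tau)\text{ whenever }\stem(T)\subsetneq\tau\subseteq\sigma\}.
\]
This set is positive: it equals $B_\sigma$ if $\rank(\sigma)>0$, and Lemma \ref{disjoint}(1) applies if $\rank(\sigma)=0$.

To see that $f$ is 1-1 on $[S]$, let $x,y\in[S]$ be distinct and let $n$ be least with $x|_n\neq y|_n$. We follow the labels along $x$ and $y$ from level $n$ on; they converge to $f(x)$ and $f(y)$. For $m\geq n$ put
\[
a_m=\Delta(z_{x|_m},z_{x|_{m+1}}),\qquad b_m=\Delta(z_{y|_m},z_{y|_{m+1}}).
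\]

Suppose that $z_{x|_n}\neq z_{y|_n}$, and let $d=\Delta(z_{x|_n},z_{y|_n})$. By \eqref{isolate} and the definition of $S$, all $a_m$ and $b_m$ exceed $d$. So the two labels start with different $d$-th digits, and neither digit ever changes. Hence $f(x)(d)\neq f(y)(d)$.

Suppose that $z_{x|_n}=z_{y|_n}$. The term $a_m$ is finite exactly when $x|_m$ has rank $0$, and likewise for $b_m$ and $y|_m$. Some term is finite, since ranks cannot decrease forever. The nodes $x|_m$ and $y|_m$, $m\geq n$, are all distinct, so by Lemma \ref{disjoint}(2) no finite value occurs twice among these terms. Let $d$ be the least value. The two labels start with the same $d$-th digit, which changes exactly once along one branch and never along the other. Again $f(x)(d)\neq f(y)(d)$.
\end{proof}

The consequence for the tree ideal, \cite[Corollary 2.14]{CM}, follows by the diagonal argument of \cite[Theorem 13 and Proposition 17]{BKW}, which we recall.

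\begin{corollary}\label{cofinality}
For every nowhere near maximal $P^+$-ideal $\I$ we have $\cof(\ell^0(\I))>\continuum$.
\end{corollary}

\begin{proof}
Given $T\in\LI$, split $\suc_T(\sigma)$ into two positive halves for each $\sigma\in\spl(T)$. Recording the halves used by a branch gives a continuous function from $[T]$ onto $\Cantor$ whose fibres are bodies of trees in $\LI$. Hence $|[T]|=\continuum$, and all sets of size less than $\continuum$ are in $\ell^0(\I)$.

Let $F$ be such a function for $T=\omega^{<\omega}$, with fibres $[T_\alpha]$, $\alpha<\continuum$. Enumerate the trees in $\LI$ on whose bodies $F$ is 1-1 as $S_\beta$, in order type at most $\continuum$. Given $X_\alpha\in\ell^0(\I)$ for $\alpha<\continuum$, choose $y_\alpha\in[T_\alpha]\setminus X_\alpha$ outside every $[S_\beta]$ with $\beta<\alpha$. This is possible because $|[T_\alpha]\setminus X_\alpha|=\continuum$ and $|[T_\alpha]\cap[S_\beta]|\leq1$. No $X_\alpha$ contains $Y=\{y_\alpha:\alpha<\continuum\}$. By Theorem \ref{main}, every $T\in\LI$ has some $S\leq T$ with $F$ constant or 1-1 on $[S]$. In both cases $|Y\cap[S]|<\continuum$, so a further subtree avoids $Y$. Thus $Y\in\ell^0(\I)$.
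\end{proof}

\section{Near maximal ideals}

We now justify our reading of the hypothesis. The next proposition adapts the folklore observation that Laver forcing with an ultrafilter is not minimal.

\begin{proposition}\label{necessary}
If $\LI$ has the constant or 1-1 property, then $\I$ is nowhere near maximal.
\end{proposition}

\begin{proof}
Suppose that $A$ is positive, $h:A\to\omega$ is finite-to-one, and there is no $D$ as in Definition \ref{hyp}. Then $h[B]\cap h[C]\neq\emptyset$ for all positive $B,C\subseteq A$, since otherwise $D=h[B]$ would do. Let $T=A^{<\omega}$ and, viewing $\omega^\omega$ as a subspace of $\Cantor$, let
\[
f(x)=\langle h(x(1)),h(x(3)),h(x(5)),\dots\rangle.
\]
Let $S\leq T$. For $\sigma\in\spl(S)$ of odd length, $h$ is not constant on $\suc_S(\sigma)$, so $f$ is not constant on $[S]$. Next take two immediate successors in $S$ of a splitnode of even length. Extend them in $S$ side by side, always by entries with the same value of $h$. This gives two branches with the same image under $f$.
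\end{proof}

Together with Theorem \ref{main} this gives a characterization.

\begin{corollary}\label{char}
Let $\I$ be a $P^+$-ideal. Then $\LI$ has the constant or 1-1 property if and only if $\I$ is nowhere near maximal.
\end{corollary}

To see that the case $A=\omega$ of Definition \ref{hyp} is not enough, let $\mathcal U$ be a $P$-point and put
\[
\I=\{X\subseteq\omega:\{n:2n\in X\}\text{ is finite and }\{n:2n+1\in X\}\notin\mathcal U\}.
\]
In a decreasing sequence of positive sets, either all the even parts are infinite or all the odd parts correspond to members of $\mathcal U$. So $\I$ is a $P^+$-ideal. If $h:\omega\to\omega$ is finite-to-one, then any $D$ that splits the image of the even numbers into two infinite pieces is as in Definition \ref{hyp}. However, the restriction of $\I$ to the odd numbers is maximal, so $\LI$ lacks the constant or 1-1 property.

\section{Analytic $P$-ideals}

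The proof of Theorem \ref{main} works for every ideal that satisfies the conclusion of Lemma \ref{disjoint}. We verify that conclusion for analytic $P$-ideals, using two known facts.
\begin{itemize}
\item An ideal with the Baire property, in particular an analytic ideal, is meager in $\mathcal P(\omega)$ (see \cite[Section 4.1]{BJ}).
\item For every analytic $P$-ideal $\I$ there is a lower semicontinuous submeasure $\varphi\leq1$ on $\omega$ such that $\I=\{X:\|X\|=0\}$, where $\|X\|=\lim_k\varphi(X\setminus k)$ (Solecki \cite{Sol}).
\end{itemize}

\begin{lemma}\label{discrete}
Let $\I$ be an analytic $P$-ideal, let $A$ be positive and let $g:A\to\Cantor$. Then $g$ has discrete range on some positive subset of $A$.
\end{lemma}

\begin{proof}
Note that $\|\cdot\|$ is subadditive, and that if $\|X\|>\delta$, then every $X\setminus k$ contains a finite $F$ with $\varphi(F)>\delta$.

Suppose first that there are $z\in\Cantor$ and $\delta>0$ with $\|g^{-1}[U]\|>\delta$ for every neighbourhood $U$ of $z$. Choose finite $F_k\subseteq A\setminus k$ such that $\varphi(F_k)>\delta$ and $\Delta(z,g(i))\geq k$ for $i\in F_k$. Then $B=\bigcup_kF_k$ is positive and $g|_B$ converges to $z$. So $g$ has discrete range on both $B\cap g^{-1}[\{z\}]$ and $B\setminus g^{-1}[\{z\}]$, and one of these sets is positive.

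Otherwise every finite subset of $\Cantor$ has open neighbourhoods $U$ with $\|g^{-1}[U]\|$ arbitrarily small. Let $\delta=\|A\|/2$. Recursively choose finite $F_k\subseteq A\setminus k$ and open $U_k\supseteq g[F_k]$ such that
\[
\varphi(F_k)>\delta,\qquad g[F_k]\cap\bigcup_{j<k}U_j=\emptyset,\qquad\|g^{-1}[U_k]\|<\delta2^{-k-1}.
\]
This is possible because $\|A\setminus\bigcup_{j<k}g^{-1}[U_j]\|>\delta$. The set $B=\bigcup_kF_k$ is positive. The sets $U_k$ cover $g[B]$ and each meets it in a finite set, so $g[B]$ is discrete.
\end{proof}

\begin{theorem}
If $\I$ is an analytic $P$-ideal, for instance the density zero ideal, then $\LI$ has the constant or 1-1 property and $\cof(\ell^0(\I))>\continuum$.
\end{theorem}

\begin{proof}
Let $g_n$, $z_n$ and $h_n$ be as in Lemma \ref{disjoint}. As $g_n$ clusters at $z_n$, the family
\[
\mathcal J_n=\{D\subseteq\omega:h_n^{-1}[D\setminus k]\in\I\text{ for some }k\}
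\]
is a proper analytic ideal, so it is meager. The map $c\mapsto c^{-1}[\{n\}]$ from $\omega^\omega$ to $\mathcal P(\omega)$ is continuous and open. By the Baire category theorem there is $c$ such that $D_n=c^{-1}[\{n\}]\notin\mathcal J_n$ for all $n$. The sets $D_n$ are pairwise disjoint, so it remains to find $B_n\subseteq h_n^{-1}[D_n]$ that satisfies (1) of Lemma \ref{disjoint}.

If $h_n^{-1}[\{d\}]$ is positive for infinitely many $d\in D_n$, shrink each of these fibres by Lemma \ref{discrete} and let $B_n$ be the union of the results. Then $g_n|_{B_n}$ clusters at $z_n$. Its range is discrete, because different fibres are mapped into the disjoint clopen sets $\{z:\Delta(z_n,z)=d\}$.

Otherwise take $k$ such that $h_n^{-1}[\{d\}]\in\I$ for all $d\in D_n\setminus k$, and obtain $B_n$ by applying Lemma \ref{discrete} to $g_n$ on the positive set $h_n^{-1}[D_n\setminus k]$. For each $l$ the set $\{i\in B_n:h_n(i)<l\}$ is in $\I$, so $g_n|_{B_n}$ clusters at $z_n$.

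The proof of Theorem \ref{main} now gives the constant or 1-1 property. By Proposition \ref{necessary} every positive set splits into two positive sets, so the proof of Corollary \ref{cofinality} applies as well.
\end{proof}

\end{document}
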